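\documentclass[fleqn,11pt,a4paper]{amsart}

\usepackage{amsmath, amssymb, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}

\theoremstyle{definition}
\newtheorem{pgr}{}[section]
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\locdim}{locdim}
\DeclareMathOperator{\topdim}{topdim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}

\begin{document}

\title[Topological dimension via commutative corners]{The topological dimension of type I $C^*$-algebras via commutative corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 46L85; Secondary 54F45.}


\begin{abstract}
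    Thiel showed that the topological dimension of Brown and Pedersen is a noncommutative dimension theory for type I $C^*$-algebras.
    We give a short proof of this theorem.
    It rests on a description of the topological dimension that resembles the definition of the real rank: a type I $C^*$-algebra has topological dimension at most $n$ exactly when a dense set of its self-adjoint $(n+2)$-tuples satisfies a certain algebraic condition.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
    A compact Hausdorff space has covering dimension at most $n$ precisely when every map from it to $\RR^{n+1}$ can be perturbed to avoid the origin.
    The real rank, \cite{BroPed1991}, carries this description over to $C^*$-algebras.
    Being defined by a density condition, it is easily seen to behave well under approximation by subalgebras and under passage to large separable subalgebras.

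    The topological dimension, \cite{BroPed2009}, is instead defined through the primitive ideal space, and an inclusion of $C^*$-algebras does not in general induce a map between these spaces.
    Nevertheless, Thiel proved in \cite[Theorem~1]{Thi2013} that on type I algebras it satisfies his six axioms for a noncommutative dimension theory, recalled in \ref{pgr:axioms}.
    The first four follow from \cite[Proposition~2.4]{BroPed2009}.
    The substance lies in (D5), on approximation, and (D6), on separable subalgebras.
    For directed families, (D5) was stated without proof in \cite[Remark~2.7(v)]{BroPed2009}.

    In \cite{Thi2013}, both axioms are first treated for continuous trace algebras: (D5) by moving hereditary subalgebras with partial isometries in the bidual, and (D6) by Brown's stabilization theorem and Marde\v{s}i\'c's factorization theorem.
    The general case of (D6) then takes a transfinite induction along a composition series, with cases according to the cofinality of a limit ordinal.
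    For homogeneous algebras there is a later argument for (D6), based on local triviality and the countable sum theorem, in \cite[Section~3]{Thi2020}.
    We use none of these tools.
    Instead, we show that the topological dimension is itself given by a density condition.

    In Section~\ref{sec:regular} we consider, for an arbitrary $C^*$-algebra, the supremum of the dimensions of the commutative corners of its quotients.
    We show that it is at most $n$ if and only if the \emph{regular} $(n+2)$-tuples are dense, see Proposition~\ref{prp:density}.
    Axioms (D5) and (D6) then follow in a few lines.
    In Section~\ref{sec:topdim} we show that for type I algebras this supremum is the topological dimension, see Proposition~\ref{prp:corners}, and we deduce Thiel's theorem.

    Several ingredients are borrowed.
    Passing to an abelian projection in a quotient is a step in the proof of \cite[Lemma~3]{Thi2013}.
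    Deriving (D5) and (D6) from a density condition is standard for the stable and real rank, see \cite[Theorem~5.1]{Rie1983} and \cite[II.8.5]{Bla2006}.
    Lemma~\ref{lma:local} is a topological form of \cite[Proposition~2.5]{BroPed2009}, and we prove it by the classical device of a minimal closed set, familiar from the construction of Cantor manifolds in \cite[Chapter~VI]{HurWal1941}.
    The new point is the notion of a regular tuple, together with the resulting criterion.

\section{Preliminaries}
\label{sec:prelim}

\noindent
    Subalgebras are sub-$C^*$-algebras, ideals are closed and two-sided, and $\NN=\{0,1,2,\ldots\}$.
    We write $A_\sa$ for the self-adjoint part of $A$, and $\widetilde{A}$ for its minimal unitization.
    A \emph{corner} of $A$ is a subalgebra $pAp$, where $p\in A$ is a projection.
    Tuples carry the maximum norm.

\begin{pgr}
\label{pgr:dim}
    Let $K$ be a compact Hausdorff space and $n\in\NN$.
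    Then $\dim(K)\leq n$ if and only if the maps without zeros are dense in $C(K,\RR^{n+1})$, see \cite[Proposition~1.1]{BroPed1991} or \cite[Chapter~3]{Pea1975}.
    The empty space is given dimension $0$.
\end{pgr}

\begin{pgr}
\label{pgr:her}
    We recall some standard facts, see \cite[Sections~1.5 and~4.1]{Ped1979}.
    For an ideal $J\subset A$, one identifies $\Prim(J)$ with an open subset of $\Prim(A)$, and $\Prim(A/J)$ with its complement.
    Every locally closed subset of $\Prim(A)$, that is, every intersection of an open and a closed set, is the primitive ideal space of an ideal in a quotient of $A$.

    Let $H\subset A$ be a hereditary subalgebra.
    Then $\Prim(H)$ is homeomorphic to an open subset of $\Prim(A)$.
    If $N$ is an ideal of $H$, and $J$ is the ideal of $A$ generated by $N$, then $J\cap H=N$, and $H/N$ is a hereditary subalgebra of $A/J$.
    Since a unital hereditary subalgebra is a corner, we obtain:
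    \begin{enumerate}[(a)]
        \item
        Every unital quotient of $H$ is isomorphic to a corner of a quotient of $A$.
        \item
        If $pAp=C(K)$ is a commutative corner, then $p$ lies in the ideal of $A$ generated by $g_0,\ldots,g_n\in C(K)$ if and only if these functions have no common zero.
    \end{enumerate}
\end{pgr}

\begin{pgr}
\label{pgr:typeI}
    A $C^*$-algebra is of \emph{type I} if and only if each of its non-zero quotients contains a non-zero, commutative, hereditary subalgebra.
    This class is closed under subalgebras, quotients and extensions, and hence under finite direct sums and unitizations.
    See \cite[Sections~6.1 and~6.2]{Ped1979}.
\end{pgr}

\begin{pgr}
\label{pgr:topdim}
    Let $A$ be of type I, and let $\calK(A)$ be the collection of locally closed, compact, Hausdorff subsets of $\Prim(A)$.
    The \emph{topological dimension} of $A$ is defined in \cite[2.2(v)]{BroPed2009} by either of the two equal expressions
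    \begin{align*}
        \topdim(A)
        &=\sup\{\locdim(S) : S\subset\Prim(A)\text{ locally closed, Hausdorff}\} \\
        &=\sup\{\dim(K) : K\in\calK(A)\},
    \end{align*}
    where $\locdim$ is the local covering dimension.
    We work with the second one.
    Note that a closed subset of a member of $\calK(A)$ is again in $\calK(A)$.
\end{pgr}

\begin{pgr}
\label{pgr:axioms}
    Subalgebras $A_i\subset A$ \emph{approximate} $A$ if for every finite set $F\subset A$ and every $\varepsilon>0$ there is an $i$ such that each element of $F$ has distance less than $\varepsilon$ from $A_i$.

    Let $\mathcal{C}$ be a class of $C^*$-algebras that is closed under isomorphisms, ideals, quotients, finite direct sums and minimal unitizations.
    Following \cite[Definition~1]{Thi2013}, an isomorphism invariant $d\colon\mathcal{C}\to\NN\cup\{\infty\}$ is a \emph{dimension theory} if, for all $A,B\in\mathcal{C}$ and all ideals $J\subset A$:
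    \begin{enumerate}[(D1)]
        \item
        $d(J)\leq d(A)$.
        \item
        $d(A/J)\leq d(A)$.
        \item
        $d(A\oplus B)=\max\{d(A),d(B)\}$.
        \item
        $d(\widetilde{A})=d(A)$.
        \item
        $d(A)\leq n$ whenever subalgebras $A_i\in\mathcal{C}$ with $d(A_i)\leq n$ approximate $A$.
        \item
        Each separable subalgebra $C\subset A$ lies in a separable subalgebra $D\subset A$ with $D\in\mathcal{C}$ and $d(D)\leq d(A)$.
    \end{enumerate}
\end{pgr}

\section{Commutative corners and regular tuples}
\label{sec:regular}

\noindent
    In this section $A$ is any $C^*$-algebra, and $n\in\NN$.
    We study the number
    \[
        \cdim(A):=\sup\{\dim(K) : C(K)\text{ is isomorphic to a corner of a quotient of }A\},
    \]
    where $K$ ranges over compact Hausdorff spaces.
    To bound it by $n$, we use tuples $(a,x_0,\ldots,x_n)$ in which $a$ selects a commutative corner of a quotient, and the $x_j$ provide $n+1$ functions on its spectrum.

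    Fix a continuous function $f\colon\RR\to[0,1]$ that is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$.

\begin{dfn}
\label{dfn:regular}
    Let $a\in A_\sa$, and set $b:=f(a)$.
    We let $J_a$ be the ideal of $A$ generated by $b-b^2$ and the commutators $[byb,bzb]$ for $y,z\in A$.
    A tuple $(a,x_0,\ldots,x_n)\in A_\sa^{n+2}$ is \emph{regular in $A$} if $b$ belongs to the ideal generated by $J_a$ and $bx_0b,\ldots,bx_nb$.
\end{dfn}

\begin{lma}
\label{lma:regular}
    Let $t=(a,x_0,\ldots,x_n)\in A_\sa^{n+2}$.
    \begin{enumerate}[(1)]
        \item
        If $t$ is regular in $A$, and $\varphi\colon A\to B$ is a ${}^*$-homomorphism, then $\varphi(t)$ is regular in $B$.
        \item
        If $t$ is regular in $A$, then it is regular in some separable subalgebra of $A$.
        \item
        Let $p$ be the image of $f(a)$ under the quotient map $\pi\colon A\to A/J_a$.
        Then $p$ is a projection, and $p(A/J_a)p=C(K)$ is commutative.
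        The tuple $t$ is regular if and only if the functions $p\pi(x_j)p$ have no common zero in $K$.
    \end{enumerate}
\end{lma}
\begin{proof}
    Set $b:=f(a)$.
    Regularity says that $b$ is the limit of a sequence of finite sums of products $rgs$, where $r,s\in A$, and where $g$ has one of the forms $b-b^2$, $[byb,bzb]$ or $bx_jb$.
    Since $\varphi(b)=f(\varphi(a))$, applying $\varphi$ to such a sequence gives (1).
    For (2), take the subalgebra generated by the entries of $t$ and the countably many elements $r,s,y,z$ that occur in the sequence.

    The first claim in (3) holds by the definition of $J_a$.
    Moreover, $t$ is regular if and only if $p$ lies in the ideal of $A/J_a$ generated by the $p\pi(x_j)p$.
    Now apply \ref{pgr:her}(b).
\end{proof}

\begin{prp}
\label{prp:density}
    We have $\cdim(A)\leq n$ if and only if the regular tuples are dense in $A_\sa^{n+2}$.
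\end{prp}
\begin{proof}
    Assume $\cdim(A)\leq n$, and let $(a,x_0,\ldots,x_n)\in A_\sa^{n+2}$ and $\varepsilon>0$ be given.
    Take $\pi$, $p$ and $K$ as in Lemma~\ref{lma:regular}(3).
    Then $\dim(K)\leq n$.
    By \ref{pgr:dim}, there are $h_0,\ldots,h_n\in C(K,\RR)$ of norm less than $\varepsilon$ such that the functions $p\pi(x_j)p+h_j$ have no common zero.
    Lift each $h_j$ to some $y_j\in A_\sa$ with $\|y_j\|<\varepsilon$.
    By Lemma~\ref{lma:regular}(3), the tuple $(a,x_0+y_0,\ldots,x_n+y_n)$ is regular.

    Conversely, assume that the regular tuples are dense.
    By Lemma~\ref{lma:regular}(1), the same holds in every quotient of $A$.
    It therefore suffices to show $\dim(K)\leq n$ for a commutative corner $pAp=C(K)$ of $A$ itself.

    Let $g_0,\ldots,g_n\in C(K,\RR)$, and choose regular tuples $t_k=(a_k,x_{k,0},\ldots,x_{k,n})$ converging to $(p,g_0,\ldots,g_n)$.
    For large $k$ the spectrum of $a_k$ misses $[1/3,2/3]$, so that $p_k:=f(a_k)$ is a projection, and $p_k\to f(p)=p$.
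    Hence, for large $k$, there are unitaries $u_k\in\widetilde{A}$ with $u_kp_ku_k^*=p$ and $u_k\to 1$, namely the unitary parts of the invertible elements $pp_k+(1-p)(1-p_k)$.
    The tuples $u_kt_ku_k^*$ are regular by Lemma~\ref{lma:regular}(1), and they have the same limit as the $t_k$.
    So we may assume that $f(a_k)=p$ for all $k$.

    Then $J_{a_k}=0$, and Lemma~\ref{lma:regular}(3) shows that $px_{k,0}p,\ldots,px_{k,n}p$ have no common zero in $K$.
    These functions converge to $g_0,\ldots,g_n$, and so $\dim(K)\leq n$ by \ref{pgr:dim}.
\end{proof}

\begin{cor}
\label{cor:D5D6}
    On the class of all $C^*$-algebras, $\cdim$ satisfies (D5) and (D6).
\end{cor}
\begin{proof}
    We use Proposition~\ref{prp:density} throughout, as well as the fact that a tuple which is regular in a subalgebra is regular in every larger one, by Lemma~\ref{lma:regular}(1).

    For (D5), let subalgebras $A_i$ with $\cdim(A_i)\leq n$ approximate $A$.
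    Every tuple in $A_\sa^{n+2}$ is arbitrarily close to a self-adjoint tuple in some $A_i$, and hence to a tuple that is regular in $A_i$.
    The latter is regular in $A$.
    Thus $\cdim(A)\leq n$.

    For (D6), let $C\subset A$ be separable.
    We may assume that $n:=\cdim(A)$ is finite, since otherwise $D:=C$ works.
    Set $D_1:=C$.
    Given a separable subalgebra $D_k$, choose a countable set $R_k$ of regular tuples of $A$ whose closure contains $(D_k)_\sa^{n+2}$.
    By Lemma~\ref{lma:regular}(2), there is a separable subalgebra $D_{k+1}\supset D_k$ in which all members of $R_k$ are regular.
    Then $D:=\overline{\bigcup_kD_k}$ is separable and contains $C$.
    The set $\bigcup_kR_k$ is dense in $D_\sa^{n+2}$, and its members are regular in $D$.
    Thus $\cdim(D)\leq n$.
\end{proof}

\section{Topological dimension}
\label{sec:topdim}

\noindent
    It remains to identify $\cdim$ with $\topdim$ on type I algebras, and to check the first four axioms.
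    Both steps rest on the following lemma.

\begin{lma}
\label{lma:local}
    Let $K$ be a compact Hausdorff space, and let $n\in\NN$.
    Assume that every non-empty closed set $L\subset K$ contains a closed set $M$ with $\dim(M)\leq n$ and with non-empty interior relative to $L$.
    Then $\dim(K)\leq n$.
\end{lma}
\begin{proof}
    Otherwise, by \ref{pgr:dim}, there is a non-empty open set $G\subset C(K,\RR^{n+1})$ all of whose members have a zero.
    Consider the closed subsets of $K$ on which every member of $G$ has a zero.
    By compactness, this property passes to intersections of chains, so Zorn's lemma gives a minimal such set $L$.
    It is non-empty.
    Choose $M\subset L$ as in the assumption, and let $U$ be its interior in $L$.

    By minimality, some $g\in G$ has no zero on the compact set $L\setminus U$.
    By \ref{pgr:dim} and Tietze's theorem, there are arbitrarily small $h\in C(K,\RR^{n+1})$ such that $g+h$ has no zero on $M$.
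    If $h$ is small enough, then $g+h$ still lies in $G$ and still has no zero on $L\setminus U$.
    So $g+h$ has no zero on $L$, a contradiction.
\end{proof}

\begin{prp}
\label{prp:corners}
    If $A$ is of type I, then $\topdim(A)=\cdim(A)$.
\end{prp}
\begin{proof}
    If $C(K)$ is a corner of $A/J$, then $K$ is homeomorphic to an open subset of $\Prim(A/J)$, and so to a member of $\calK(A)$.
    This gives $\cdim(A)\leq\topdim(A)$.

    For the converse, we may assume that $n:=\cdim(A)$ is finite.
    Let $K\in\calK(A)$, and let $L\subset K$ be non-empty and closed.
    Then $L=\Prim(B)$ for a non-zero ideal $B$ in a quotient $A/J$.
    Being of type I, $B$ contains a non-zero, commutative, hereditary subalgebra $H$, and $H\cong C_0(U)$ for a non-empty open subset $U$ of $L$.
    As $L$ is compact and Hausdorff, $U$ contains a compact set $M$ with non-empty interior in $L$.
    Now $C(M)$ is a unital quotient of $H$, and $H$ is hereditary in $A/J$.
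    By \ref{pgr:her}(a), $C(M)$ is isomorphic to a corner of a quotient of $A$, whence $\dim(M)\leq n$.
    Lemma~\ref{lma:local} yields $\dim(K)\leq n$.
\end{proof}

\noindent
    The next result is known.
    We include the short proof for completeness.

\begin{prp}[{Brown, Pedersen, \cite[Proposition~2.4]{BroPed2009}}]
\label{prp:extension}
    If $J$ is an ideal in a type I $C^*$-algebra $A$, then
    \[
        \topdim(A)=\max\{\topdim(J),\topdim(A/J)\}.
    \]
\end{prp}
\begin{proof}
    The inequality ``$\geq$'' holds since $\calK(A)$ contains $\calK(J)$ and $\calK(A/J)$.
    For the converse, let $K\in\calK(A)$, and let $L\subset K$ be non-empty and closed.
    If $L$ misses $\Prim(J)$, then $M:=L$ lies in $\calK(A/J)$.
    Otherwise $L\cap\Prim(J)$ contains a compact set $M$ with non-empty interior in $L$, and $M\in\calK(J)$.
    In both cases $\dim(M)$ is bounded by the right-hand side, and Lemma~\ref{lma:local} gives the same bound for $\dim(K)$.
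\end{proof}

\noindent
    We can now prove the main result.

\begin{thm}[{Thiel, \cite[Theorem~1]{Thi2013}}]
\label{thm:main}
    On the class of type I $C^*$-algebras, $\topdim$ satisfies (D1)--(D6), and is thus a dimension theory.
\end{thm}
\begin{proof}
    The class has the required closure properties by \ref{pgr:typeI}, and $\topdim$ is clearly an isomorphism invariant.
    Proposition~\ref{prp:extension} gives (D1), (D2) and (D3).
    It also gives (D4), because $\widetilde{A}/A$ is $0$ or $\mathbb{C}$ and so has topological dimension $0$.
    Subalgebras of a type I algebra are of type I, so $\topdim$ and $\cdim$ agree on all of them by Proposition~\ref{prp:corners}.
    Hence (D5) and (D6) follow from Corollary~\ref{cor:D5D6}.
\end{proof}

\begin{rmk}
    In the arXiv version of \cite{Thi2013}, the proof of (D6) for a $\sigma$-unital continuous trace algebra $A$ (Lemma~4 there) uses a stable isomorphism between $A$ and $C_0(\Prim(A))$.
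    Such an isomorphism exists only if the Dixmier--Douady class of $A$ vanishes, so an additional argument is needed at that point.
    The question does not arise in the proof above.
\end{rmk}

\end{document}
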